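# The discrete power function and Painlevé VI: a proof by one Möbius map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joshi, Kajiwara, Masuda, Nakazono and Shi showed that a ratio of Painlevé VI τ-functions, shifted by two commuting elements of $\widetilde W(D_4^{(1)})$, satisfies the cross-ratio equation and its similarity constraint. We give a short proof of their theorem. The four values on an elementary square are the images of the singular points $x,\infty,1,0$ under one Möbius map, which gives the cross-ratio equation. The constraint reduces to the identity $\frac{q-1}{x-1}+\frac{q-x}{1-x}=1$.

## 1. Introduction

Consider the system on $\mathbb Z^2$

$$\frac{(z_{l,m}-z_{l+1,m})(z_{l+1,m+1}-z_{l,m+1})}{(z_{l+1,m}-z_{l+1,m+1})(z_{l,m+1}-z_{l,m})}=\frac1x, \tag{1}$$

$$\zeta_0z_{l,m}=(l-\beta_1)\frac{(z_{l+1,m}-z_{l,m})(z_{l,m}-z_{l-1,m})}{z_{l+1,m}-z_{l-1,m}}+(m-\gamma_1)\frac{(z_{l,m+1}-z_{l,m})(z_{l,m}-z_{l,m-1})}{z_{l,m+1}-z_{l,m-1}}. \tag{2}$$

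For $x=-1$ and $\beta_1=\gamma_1=0$ it defines Bobenko's discrete power function [8]. Nijhoff, Ramani, Grammaticos and Ohta [7] related it to the Bäcklund transformations of Painlevé VI. The precise group-theoretic statement is the main theorem of [1] (Theorem 4.1 there), restated in §2.

**Previous proofs.** The proofs I know compute the differences of $z$ edge by edge.

- Hay, Kajiwara and Masuda [2, Theorem 3.2] obtain (1) from four bilinear identities, treating the two parities of $l+m$ separately.
- Ando, Hay, Kajiwara and Masuda [3, §3] prove (2) for hypergeometric τ-functions from further bilinear identities, in four cases. They state it for general parameters in a remark.
- The proof in [1] composes the birational generators along long words to find $z_{0,0}$ and five of its shifts. Four edge formulas and the constraint are reported as the outcome. The calculation is not printed.
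- Joshi, Kajiwara, Masuda and Nakazono [4] later derived the analogous system for the Garnier system in two variables, again from bilinear identities.

**What is new.** We prove the full theorem of [1], for the same group elements and the same function $z$, by two observations.

1. An elementary square is a Möbius image of $(x,\infty,1,0)$. So (1) is the invariance of the cross-ratio.
2. After one braid relation, the two terms of (2) become the barycentric coordinates of the Painlevé variable $q$ with respect to $x$ and $1$. So (2) says that they add up to $1$.

No bilinear identities or parity cases are needed, and no long word is evaluated on a rational function. All the rational calculation in the proof is in formulas (12)–(15). The argument also explains the sign $(-1)^{l+m}$ in the definition of $z$. Its only input is the group action to which the theorem refers.

Some devices are borrowed. The element $s_0s_4$ is used in [2]. Writing $z$ as $s(\tau)/\tau$ for a reflection $s$, and reaching opposite neighbours by reflections, both appear in [4]. Part I is the elementary verification of [1], shortened by a subset notation.

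## 2. The statement

### The action

Fix $x\in\mathbb C\setminus\{0,1\}$ and roots $u=x^{1/4}$, $v=(x-1)^{1/4}$, and put $\varepsilon=e^{\pi \mathrm i/4}$. Let $N=\{0,1,3,4\}$. The Cartan matrix of $D_4^{(1)}$ has $A_{ii}=2$, $A_{2j}=A_{j2}=-1$ for $j\in N$, and all other entries $0$. Consider the rational function fields

$$F=\mathbb C(a_1,a_2,a_3,a_4,q,p),\qquad K=F(\tau_0,\dots,\tau_4),$$

and define $a_0$ by $a_0+a_1+2a_2+a_3+a_4=1$. On the span of $a_0,\dots,a_4$ put $(a_i|a_j)=A_{ij}$. Set

$$(t_0,t_1,t_3,t_4)=(x,\infty,1,0),\qquad f_1=1,\qquad f_k=q-t_k\quad(k=0,3,4).$$

The automorphisms $s_0,\dots,s_4$ of $K$ are given by the following formulas, with unlisted variables fixed:

$$s_i(a_j)=a_j-A_{ij}a_i,\qquad s_2(q)=q+\frac{a_2}{p},\qquad s_k(p)=p-\frac{a_k}{q-t_k}\quad(k=0,3,4), \tag{3}$$

$$s_j(\tau_j)=\frac{f_j\tau_2}{\tau_j}\quad(j\in N),\qquad s_2(\tau_2)=\frac{p\,\tau_0\tau_1\tau_3\tau_4}{u^2\tau_2}. \tag{4}$$

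The diagram automorphisms $\sigma=\sigma_1,\sigma_2$ act by $\sigma(a_j)=a_{\sigma j}$, $\sigma(\tau_j)=c_j\tau_{\sigma j}$ for $j\in N$, and $\sigma(\tau_2)=g\tau_2$, with the following data.

| | permutation | $(c_0,c_1,c_3,c_4)$ | $g$ | $\sigma(q)$ | $\sigma(p)$ |
|---|---|---|---|---|---|
| $\sigma_1$ | $(01)(34)$ | $(uv,\frac1{uv},\frac vu,\frac uv)$ | $\frac{q-x}{u^2v^2}$ | $\frac{x(q-1)}{q-x}$ | $-p\,g\,s_2(g)$ |
| $\sigma_2$ | $(03)(14)$ | $(\frac u\varepsilon,\frac\varepsilon u,\frac1{\varepsilon u},\varepsilon u)$ | $\frac{\mathrm iq}{u^2}$ | $\frac xq$ | $p\,g\,s_2(g)$ |

Products mean composition. Put $\sigma_3=\sigma_1\sigma_2$, whose permutation is $(04)(13)$. This is the action of [1, §3.2], written in the coordinates $q=-\mathrm iu^2\tau_2^{(\sigma_2)}/\tau_2$ and $p=u^2\tau_2\tau_2^{(s_2)}/(\tau_0\tau_1\tau_3\tau_4)$.

On $F$ it is Okamoto's action of $\widetilde W=\widetilde W(D_4^{(1)})$; see [6] and [5, §3.1]. The group acts faithfully on the parameters $a_j$ by affine maps, and its *translations* are the elements that act on them by translations. On $K$ the defining relations take the following form.

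- **(R1)** The $s_i$ satisfy the Coxeter relations of $W(D_4^{(1)})$ [5, §3.2].
- **(R2)** For $\sigma=\sigma_1,\sigma_2$, the maps $\sigma s_j$ and $s_{\sigma j}\sigma$ agree on $F$ and on each $\tau_i$, except that $\sigma_1s_2(\tau_2)=-s_2\sigma_1(\tau_2)$.
- **(R3)** The relations $\sigma_1^2=\sigma_2^2=1$ and $\sigma_1\sigma_2=\sigma_2\sigma_1$ hold up to multiplying the $\tau_i$ by constants.

The last two can be read from the table. For (R2), use $g\,\sigma(f_j)=c_j^2f_{\sigma j}$, $c_0c_1c_3c_4=1$ and the last column. (R3) is clear on $\tau_j$ for $j\in N$, and then follows on $\tau_2=\tau_1s_1(\tau_1)$.

### The theorem

For a subset $J\subseteq N$, written as a string of digits, put

$$s_J=\prod_{j\in J}s_j,\qquad b_J=s_J(a_2)=a_2+\sum_{j\in J}a_j,\qquad r_J=s_Js_2s_J .$$

Thus $r_J$ is the reflection in the root $b_J$. The words and parameters of [1] are

$$\rho_1=r_N\sigma_1s_N,\qquad \rho_2=r_{03}\sigma_3,\qquad \rho_0=\sigma_2r_{13}\sigma_2^2,$$

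$$\beta_1=b_\emptyset,\qquad\gamma_1=b_{14},\qquad\zeta_1=b_{13},\qquad\zeta_0=1-\zeta_1=b_{04}.$$

**Theorem** ([1, Theorem 4.1]).

**I.** *As elements of $\widetilde W$, the $\rho_i$ have the following properties.*

- *(i) Each $\rho_i^2$ is a translation, and no $\rho_i$ is a translation.*
- *(ii) The $\rho_i$ commute.*
- *(iii) The elements $\beta_1,\gamma_1,\zeta_1$ of $\bigoplus_{j=1}^4\mathbb Za_j$ are pairwise orthogonal and have square length $2$. The $\rho_i$ act on them by translations.*
- *(iv) The elements $\rho_1,\rho_2,\rho_0$ subtract $1$ from $\beta_1,\gamma_1,\zeta_1$ respectively, and each fixes the other two.*

**II.** *The elements*

$$z_{l,m}=(-1)^{l+m}\rho_1^l\rho_2^m\left(\frac{\rho_0^2(\tau_0)}{\tau_0}\right)\in K$$

*satisfy (1) and (2) for all $(l,m)\in\mathbb Z^2$.*

## 3. Proof of Part I

Write $\triangle$ for symmetric difference. The definitions give

$$s_I(b_J)=b_{I\triangle J},\qquad \sigma(b_J)=b_{\sigma J},\qquad b_{N\setminus J}=1-b_J,\qquad (b_I|b_J)=2-|I\triangle J|. \tag{5}$$

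So $\beta_1,\gamma_1,\zeta_1$ and $\mu_1=b_{34}$ are pairwise orthogonal of square length $2$. They are therefore coordinates on the parameter space.

In $\widetilde W$ we have $\rho_0=r_{04}\sigma_2$. By (5), the right-hand factors $\sigma_1s_N$, $\sigma_3$, $\sigma_2$ of $\rho_1,\rho_2,\rho_0$ send the index sets $(\emptyset,14,13,34)$ of the four coordinates to

$$(N,14,13,01),\qquad(\emptyset,03,13,01),\qquad(\emptyset,14,04,01).$$

Each replaces $\mu_1$ by $1-\mu_1$, and one further coordinate $\xi$ by $1-\xi$, where $\xi=\beta_1,\gamma_1,\zeta_1$ respectively. The left-hand factor $r_N$, $r_{03}$ or $r_{04}$ is the reflection in $1-\xi$. Hence $\rho_i$ is the glide reflection

$$\xi\mapsto\xi-1,\qquad\mu_1\mapsto1-\mu_1,$$

which fixes the other two coordinates. Since the action is faithful, (i)–(iv) follow. ∎

## 4. Proof of Part II

Call $h=\varphi\,\tau_0^{d_0}\cdots\tau_4^{d_4}$, with $\varphi\in F^\times$ and $d_j\in\mathbb Z$, a *monomial*. Write $h\sim h'$ if $h/h'\in\mathbb C^\times$. The generators permute the monomials, and by (R1)–(R3) the group $\widetilde W$ acts on their classes. The quotient

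$$D(h)=s_2(h)/h$$

depends only on the class of $h$.

### Step 1. A formula for $z$ without signs

Let $w=s_{04}$ and $R_i=w\rho_iw$. By (R1) and (R2), the following hold exactly on $K$:

$$R_1=r_{13}\sigma_1,\qquad R_2=r_{34}\sigma_1\sigma_2. \tag{6}$$

Put

$$\theta_j=s_j(\tau_j)=f_j\tau_2/\tau_j\quad(j\in N),\qquad h_{l,m}=R_1^lR_2^m(\theta_0),\qquad y_{l,m}=D(h_{l,m}).$$

We claim that there is a single constant $C\in\mathbb C^\times$ such that

$$w(z_{l,m})=C\,y_{l,m}\qquad\text{for all }l,m. \tag{7}$$

In $\widetilde W$ we have $\rho_0^2=r_{04}r_{13}$. Since $r_{13}$ fixes $\tau_0$, it follows that $\rho_0^2(\tau_0)=C\,ws_2w(\tau_0)$ for some constant $C$. As $w(\tau_0)=\theta_0$, this is (7) at $(0,0)$.

If $|J|=2$, then $(b_J|a_2)=0$. So, by (R1),

$$r_J(a_2)=a_2\quad\text{and}\quad r_Js_2=s_2r_J\ \text{ on }K\qquad(|J|=2). \tag{8}$$

The generators transform the exponents $d_j$ by the same linear formulas as the $a_j$, so they preserve the pairing $\langle a_j,h\rangle=d_j$. Every factor in (6) fixes $a_2$, and hence permutes the monomials with $d_2=1$. On these monomials $\sigma_1$ anticommutes with $s_2$, by (R2), while $\sigma_2,r_{13},r_{34}$ commute with $s_2$. Therefore

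$$R_i^{\pm1}(D(h))=-D(R_i^{\pm1}h)\qquad(i=1,2;\ d_2=1). \tag{9}$$

Since $\theta_0$ has $d_2=1$, these signs cancel the factor $(-1)^{l+m}$ in $z_{l,m}$. This proves (7).

### Step 2. One site is enough

By Part I, $R_1h_{l,m}\sim h_{l+1,m}$ and $R_2h_{l,m}\sim h_{l,m+1}$. Thus (7) and (9) give

$$\rho_1(z_{l,m})=-z_{l+1,m},\qquad\rho_2(z_{l,m})=-z_{l,m+1}.$$

Equations (1) and (2) are unchanged when $z$ is multiplied by a constant. By I(iv), the automorphisms $\rho_1$ and $\rho_2$ therefore carry each equation at $(l,m)$ to the same equation at $(l+1,m)$ and $(l,m+1)$ respectively.

So it suffices to prove each equation, with nonzero denominators, at one site. We prove (1) at $(0,0)$ and (2) at $(1,0)$.

### Step 3. The six τ-functions involved

We have $\sigma(\theta_j)\sim\theta_{\sigma j}$ for each diagram automorphism $\sigma$. Also

$$r_J(\theta_j)=\theta_j\qquad(j\in J), \tag{10}$$

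because $s_J(\theta_j)=\tau_j$ is fixed by $s_2$. Up to constants, therefore:

- $R_1=r_{13}\sigma_1$ sends $\theta_0\mapsto\theta_1\mapsto r_{13}\theta_0$ and $\theta_4\mapsto\theta_3$;
- $R_2=r_{34}\sigma_3$ sends $\theta_0\mapsto\theta_4$;
- $R_2^{-1}$, which equals $r_{01}\sigma_3$ in $\widetilde W$, sends $\theta_1\mapsto r_{01}\theta_3$.

This gives the classes of the six $h_{l,m}$ that we need:

$$\begin{array}{l|ccc} m=1&\theta_4&\theta_3&\\ m=0&\theta_0&\theta_1&r_{13}\theta_0\\ m=-1&&r_{01}\theta_3&\\ \hline &l=0&l=1&l=2\end{array} \tag{11}$$

### Step 4. The cross-ratio equation

For $j\in N$, the reflection $s_2$ fixes $\tau_j$. It sends $q$ to $q+a_2/p$. Hence

$$D(\theta_j)=M(t_j),\qquad\text{where}\quad M(t)=D(\tau_2)\left(1+\frac{a_2}{(q-t)\,p}\right). \tag{12}$$

The map $M$ is an invertible Möbius transformation over $K$. By (11),

$$(y_{0,0},\,y_{1,0},\,y_{1,1},\,y_{0,1})=\bigl(M(x),\,M(\infty),\,M(1),\,M(0)\bigr).$$

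These four values are thus distinct. Their cross-ratio, in the order used in (1), is that of $(x,\infty,1,0)$, which is $1/x$. By (7), this proves (1).

### Step 5. The similarity constraint

For the four neighbours $(l,m)$ of $(1,0)$ put

$$e_{l,m}=\frac{a_2\,y_{1,0}}{y_{l,m}-y_{1,0}}.$$

By (8) and (10), the reflections $r_{13}$ and $r_{01}$ commute with $D$ and fix both $a_2$ and $y_{1,0}=D(\theta_1)$. So (11) and (12) give

$$e_{0,0}=(q-x)p,\qquad e_{2,0}=r_{13}(e_{0,0}),\qquad e_{1,1}=(q-1)p,\qquad e_{1,-1}=r_{01}(e_{1,1}). \tag{13}$$

By (5), $w$ sends $\zeta_0$, $1-\beta_1$, $\gamma_1$ to $a_2$, $b_{13}$, $b_{01}$. Apply $w$ to equation (2) at $(1,0)$ and divide by $Ca_2y_{1,0}$. The equation to be proved becomes

$$1=\frac{b_{13}}{e_{2,0}-e_{0,0}}+\frac{b_{01}}{e_{1,-1}-e_{1,1}}. \tag{14}$$

Both terms have the form $b_{1k}/(r_{1k}(e)-e)$ with $e=(q-t)p$. The first has $(k,t)=(3,x)$ and the second has $(k,t)=(0,1)$.

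Now apply the automorphism $s_2s_1$. It sends $b_{1k}$ to $a_k$, and $e$ to $(q-t)p+a_2$. The braid relation $s_2s_ks_2=s_ks_2s_k$ gives $s_2s_1\,r_{1k}=s_k\,s_2s_1$. So, by (3), the denominator $r_{1k}(e)-e$ goes to

$$(s_k-1)\bigl((q-t)p+a_2\bigr)=a_k-a_k\frac{q-t}{q-t_k}=a_k\,\frac{t-t_k}{q-t_k}. \tag{15}$$

This is nonzero in both cases, so the denominators in (14), and hence in (2), are nonzero. Equation (14) is carried to

$$1=\frac{q-1}{x-1}+\frac{q-x}{1-x},$$

which is true. This proves (2) and completes the proof of the theorem. ∎

## References

1. N. Joshi, K. Kajiwara, T. Masuda, N. Nakazono and Y. Shi, *Geometric description of a discrete power function associated with the sixth Painlevé equation*, Proc. R. Soc. A **473** (2017), 20170312; arXiv:1705.00445.
2. M. Hay, K. Kajiwara and T. Masuda, *Bilinearization and special solutions to the discrete Schwarzian KdV equation*, J. Math-for-Ind. **3** (2011), 53–62; arXiv:1102.1829.
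3. H. Ando, M. Hay, K. Kajiwara and T. Masuda, *An explicit formula for the discrete power function associated with circle patterns of Schramm type*, Funkcial. Ekvac. **57** (2014), 1–41; arXiv:1105.1612.
4. N. Joshi, K. Kajiwara, T. Masuda and N. Nakazono, *Discrete power functions on a hexagonal lattice I: Derivation of defining equations from the symmetry of the Garnier system in two variables*, arXiv:1908.10060.
5. T. Masuda, *On a class of algebraic solutions to the Painlevé VI equation, its determinant formula and coalescence cascade*, Funkcial. Ekvac. **46** (2003), 121–171; arXiv:nlin/0202044.
6. K. Okamoto, *Studies on the Painlevé equations I. Sixth Painlevé equation $P_{\rm VI}$*, Ann. Mat. Pura Appl. **146** (1987), 337–381.
7. F. W. Nijhoff, A. Ramani, B. Grammaticos and Y. Ohta, *On discrete Painlevé equations associated with the lattice KdV systems and the Painlevé VI equation*, Stud. Appl. Math. **106** (2001), 261–314.
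8. S. I. Agafonov and A. I. Bobenko, *Discrete $Z^\gamma$ and Painlevé equations*, Int. Math. Res. Not. **2000**, no. 4, 165–193.

Section and theorem numbers refer to the arXiv versions.
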